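\documentclass[12pt]{amsart}
\usepackage{latexsym,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cO}{{\mathcal O}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title[Universal sheaves on Enriques surfaces]{Universal sheaves of even rank
on Enriques surfaces}
\author{Claude}
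\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $X$ be a complex Enriques surface and let $M$ be one of the Calabi--Yau
manifolds, of odd dimension $n\ge3$, which arise as moduli spaces of stable
sheaves of even rank on $X$. We prove that the Fourier--Mukai transform
$D(X)\to D(M)$ defined by a universal sheaf is a spherical functor, and that
the same holds for the induced transform on the Hilbert scheme $X^{[N]}$ for
every $N$. In particular the $j$-th reflexive exterior power of the relative
$\Ext^1$ sheaf on $M\times M$ defines an autoequivalence of $D(M)$ for
$1\le j\le n-2$. For $n\ge5$ we obtain an inversion formula: the transform
followed by its right adjoint is $A\mapsto A\oplus(A\otimes K_X)[2-n]$. From
this we compute all the cohomology of the tangent bundle of $M$, and show that
the small deformations of $M$ are exactly those induced by deformations of $X$.
\end{abstract}

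\maketitle

\section{Introduction}

Let $X$ be a nonsingular complex projective variety and let $M$ be a
nonsingular projective moduli space of stable sheaves on $X$, with a universal
sheaf $\cE$ on $X\times M$. The formula
$$
\Phi(A)\,:=\,p_{M*}(\cE\otimes p_X^*A)
$$
defines a functor $\Phi:D(X)\to D(M)$ between the bounded derived categories
of coherent sheaves. The basic problem about $\Phi$ is to determine its
composite with its right adjoint. The answer tells us whether $A$ can be
recovered from $\Phi(A)$, and it also governs the deformations of $M$.

For vector bundles with fixed determinant on a curve, this problem goes back to
M. S. Narasimhan and S. Ramanan \cite{nr}, who identified the deformations of
$M$ with those of the curve. In that case $\Phi$ is now known to be fully
faithful \cite{na, fk, lm}. For K3 surfaces, N. Addington \cite{ad} discovered
that $\Phi$ is a ${\mathbb P}$-functor when $M$ is a Hilbert scheme, and hence
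gives rise to an autoequivalence of $D(M)$; further moduli spaces are treated
in \cite{adm, mm}. For surfaces with $p_g=q=0$, and so for Enriques surfaces,
A. Krug and P. Sosna \cite{ks} proved that $\Phi$ is fully faithful when $M$ is
a Hilbert scheme of at least two points. This does not extend to all moduli
spaces on such surfaces \cite{re}. Recently Krug \cite{kr} has shown that the
relative box powers of $\cE$ embed $D(M)$ in $D(X^{[N]})$ for $N\ge\dim M$,
provided that $\Ext^2$ vanishes between any two sheaves of $M$. On an Enriques
surface this condition holds in odd rank and fails in even rank.

In even rank the geometry is quite different. G. Sacc\`a \cite{sa} found that
moduli spaces of sheaves of rank $0$ on an Enriques surface provide Calabi--Yau
manifolds of every odd dimension. She computed their second Betti numbers and,
in dimension $3$, their Hodge numbers. The spaces of positive even rank have
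been related to hers by K. Yoshioka, T. Beckmann and H. Nuer \cite{yo, be, ny}.
Since the derived category of a Calabi--Yau manifold has no nontrivial
semiorthogonal decomposition, $\Phi$ cannot be fully faithful here. As far as
we know, both the structure of $\Phi$ and the deformations of $M$ in dimension
greater than $3$ have remained undetermined. We treat both questions in this
paper.

From now on $X$ is an Enriques surface with a polarisation $H$, and $M$ is a
connected component of the moduli scheme of Gieseker semistable sheaves on $X$.
We write $E_s$ for the sheaf corresponding to $s\in M$ and assume the
following.
\begin{itemize}
\item[(A1)] Every $E_s$ is stable, and there is a universal sheaf $\cE$.
\item[(A2)] Tensoring with $K_X$ defines an involution $\iota$ of $M$ without
fixed points.
\end{itemize}
Then $\Ext^2(E_s,E_s)=0$, so $M$ is nonsingular and projective of dimension
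$n=1-\chi(E_s,E_s)$. As $\det E_s$ is constant, the rank is even and $n$ is
odd. Our last assumption is that $M$ is Calabi--Yau.
\begin{itemize}
\item[(A3)] $n\ge3$, $K_M\cong\cO_M$ and $H^i(M,\cO_M)=0$ for $0<i<n$.
\end{itemize}
For some results we also need a numerical condition. Let $v^\perp$ be the group
of classes $w$ in the numerical Grothendieck group of $X$ with
$\chi(w\otimes E_s)=0$.
\begin{itemize}
\item[(B)] $n\ge5$ and the Donaldson--Mukai map
$\theta:v^\perp\to H^2(M,{\mathbb Q})$, $w\mapsto c_1(\Phi(w))$, is injective.
\end{itemize}

These conditions are known to hold in the standard situation. Let $v$ be a
Mukai vector of even rank with $v^2\ge2$ whose pullback to the K3 cover is
primitive, and let $H$ be generic. If $X$ is very general, the moduli spaces
$M_H(v,L)$ of sheaves with determinant $L$ satisfy (A1)--(A3), and they satisfy
(B) whenever $n\ge5$. On an arbitrary Enriques surface the same is true of
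every component in which no sheaf is fixed by $\otimes K_X$ (Proposition
\ref{examples}).

For $N\ge0$ we identify $D(X^{[N]})$ with the ${\mathfrak S}_N$-equivariant
derived category of $X^N$ \cite{bkr, ha}. Let $\cE_N$ be the tensor product of
the $N$ pullbacks of $\cE$ to $X^N\times M$, and put
$$
\Phi_N:D(X^{[N]})\lra D(M),\qquad
\Phi_N(A)\,:=\,\bigl(p_{M*}(\cE_N\otimes p_{X^N}^*A)\bigr)^{{\mathfrak S}_N}.
$$
Thus $\Phi_1=\Phi$. If $R_N$ is the right adjoint of $\Phi_N$, the {\em twist}
and {\em cotwist} are
$$
T_N:=\Cone(\Phi_NR_N\to\Id),\qquad C_N:=\Cone(\Id\to R_N\Phi_N)[-1],
$$
and $\Phi_N$ is {\em spherical} if both are equivalences \cite{al}. We denote
by $\cV$ the relative $\Ext^1$ sheaf of the universal family on $M\times M$; it
has rank $n-1$. Our first theorem holds in all dimensions $n\ge3$.

\medskip{\bf Theorem \ref{spherical}.}
{\em The functor $\Phi_N$ is spherical for every $N\ge0$. Moreover, for
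$1\le j\le n-2$, the reflexive hull of $\bigwedge^j\cV$ is the kernel of an
autoequivalence of $D(M)$.}

\medskip
For $N=1$ we go on to determine the cotwist, and this gives an inversion
formula.

\medskip{\bf Theorem \ref{inversion}.}
{\em Suppose that {\rm(B)} holds. Then
$$R_1\Phi\,\cong\,\Id\,\oplus\,(K_X\otimes-)[2-n].$$
In particular, for any coherent sheaf $A$ on $X$,
$$A\,\cong\,\cH^2\bigl(p_{X*}(p_M^*\Phi(A)\otimes\cE^\vee\otimes
p_X^*K_X)\bigr).$$}

\medskip
We deduce an analogue of the theorem of Narasimhan and Ramanan.

\medskip{\bf Theorems \ref{tangent} and \ref{kuranishi}.}
{\em Suppose that {\rm(B)} holds. Then $H^q(M,TM)$ has dimension $10$, $1$,
$11$ for $q=1$, $3$, $n-1$ respectively, and is zero for all other $q$. The
natural map from the Kuranishi space of $X$ to that of $M$ is an isomorphism.}

\medskip
The value for $q=n-1$ recovers Sacc\`a's result $b_2(M)=11$. For $N=0$, Theorem
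\ref{spherical} reduces to the Seidel--Thomas twist in $\cO_M$ \cite{st}. We do
not determine the cotwist when $N\ge2$ or $n=3$.

Section 2 studies the symmetric powers of the relative $\Ext$ complex. The idea
of using the kernels $\cE_N$, whose $\Ext$ groups are these symmetric powers,
is due to Krug \cite{kr}; the complex itself has been much used on K3 surfaces,
notably by E. Markman \cite{ma}. Our main step is a vanishing theorem for
$\cE_{n-1}$, proved in section 3, which controls the range $N<n$. Sections 4, 5
and 6 contain the proofs of the theorems above, and in section 7 we check the
hypotheses for the spaces $M_H(v,L)$.

{\it Notation and assumptions.} The ground field is $\C$, and (A1)--(A3) are in
force in sections 2 to 6. Functors are derived, $F^\vee$ is the derived dual of
$F$, and $\cH^i(F)$ is its $i$-th cohomology sheaf. We write $S^mF$ for the
${\mathfrak S}_m$-invariant part of $F^{\otimes m}$, with the usual sign rule,
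and put $S^mF=0$ for $m<0$. This operation commutes with pullbacks and duals.
A kernel on $Y\times Z$ defines a functor from $D(Y)$ to $D(Z)$. Units and
counits of adjunction are induced by morphisms of kernels \cite{cw}, and cones
of functors are formed at the level of kernels. The Serre functor of
$D(X^{[N]})$ is $(\omega_N\otimes-)[2N]$, where $\omega_N:=K_X^{\boxtimes N}$;
note that $\omega_N^{\otimes2}$ is trivial. Finally, $\Delta$ and $\Gamma$ are
the images of the embeddings $\delta(t)=(t,t)$ and $\gamma(t)=(\iota t,t)$ of
$M$ in $M\times M$. By (A2) they are disjoint.

\section{Symmetric Powers of the Ext Complex}

In this section we give two descriptions of the kernel of $T_N$. Let $\cE'$ and
$\cE''$ be the pullbacks of $\cE$ to $X\times M\times M$ along the first and
second copies of $M$, and put
$$
\cK\,:=\,p_{M\times M*}(\cE''^{\,\vee}\otimes\cE'),\qquad
\cD\,:=\,(\det\cK)^{-1},\qquad \cV\,:=\,\cH^1(\cK).
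$$
The complex $\cK$ is perfect, and its fibre at $(s,t)$ is $\Ext^*(E_t,E_s)$.

The right and left adjoints of $\Phi_N$ are
\begin{equation}\label{adjoints}
R_N(G)=p_{X^N*}(\cE_N^\vee\otimes p_M^*G)\otimes\omega_N[2N],\qquad
L_N(G)=R_N(G)\otimes\omega_N[n-2N].
\end{equation}
By the K\"unneth formula and relative Serre duality, the kernel of $\Phi_NR_N$
is $S^N\cK^\vee$. So the kernel of $T_N$ is
\begin{equation}\label{twistkernel}
\cT_N\,:=\,\Cone(S^N\cK^\vee\lra\cO_\Delta),
\end{equation}
where the morphism is the counit.

By the universal property of $\cE$, there is a line bundle $\kappa$ on $M$ with
$$(\Id_X\times\iota)^*\cE\,\cong\,\cE\otimes p_X^*K_X\otimes p_M^*\kappa.$$
Let $\sigma_N$ be the autoequivalence $G\mapsto\iota^*G\otimes\kappa^{-N}$ of
$D(M)$. Its kernel is $\gamma_*\kappa^{-N}$, and
\begin{equation}\label{sigma}
\sigma_N\Phi_N\,\cong\,\Phi_N(\omega_N\otimes-).
\end{equation}

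\begin{lemma}\label{local}
{\rm (i)} On $U:=(M\times M)\setminus(\Delta\cup\Gamma)$, the sheaf $\cV$ is
locally free of rank $n-1$, and $\cK\cong\cV[-1]$.

{\rm (ii)} Near a point of $\Delta$, the complex $\cK$ is quasi-isomorphic to a
complex $\cO\to\cO^n$ in degrees $0,1$ whose entries generate the ideal of
$\Delta$. Near a point of $\Gamma$, it is quasi-isomorphic to a complex
$\cO^n\to\cO$ in degrees $1,2$ whose entries generate the ideal of $\Gamma$.

{\rm (iii)} $\cH^0(\cK^\vee)\cong\cO_\Delta$, $\cH^2(\cK)\cong\gamma_*\kappa$
and $\gamma^*\cD\cong\kappa^{n-1}$.
\end{lemma}

\begin{proof}
By stability, $\Hom(E_t,E_s)$ is $\C$ if $s=t$ and is zero otherwise. Similarly
$\Ext^2(E_t,E_s)\cong\Hom(E_s,E_{\iota t})^*$ is $\C$ if $s=\iota t$ and is
zero otherwise. Since $\chi(E_t,E_s)=1-n$, this gives (i).

It also shows that, on an affine neighbourhood of a point of $\Delta$, we can
represent $\cK$ by a map $f:\cO\to\cO^n$ whose zero scheme $Z$ has support
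$\Delta$. The section $1$ of $\cH^0(\cK|_Z)\cong\cO_Z$ is a homomorphism
$\cE''\to\cE'$ over $X\times Z$ which is nonzero on each closed fibre. By
stability and flatness it is an isomorphism. The two projections $Z\to M$
therefore coincide, and $Z=\Delta$ as a scheme. The same argument applied to
$$\cK^\vee[-2]\,\cong\,p_{M\times M*}(\cE'^{\,\vee}\otimes\cE''\otimes
p_X^*K_X)$$
gives the statement near $\Gamma$. This proves (ii).

The cohomology sheaves of $\delta^*\cK$ are $\cO_M$ in degree $0$ and $TM$ in
degree $1$ \cite[Theorem 10.2.1]{hl}. By Serre duality
$\gamma^*\cK\cong(\delta^*\cK)^\vee\otimes\kappa[-2]$, and this has cohomology
sheaves $\Omega^1_M\otimes\kappa$ in degree $1$ and $\kappa$ in degree $2$. By
(ii), $\cH^0(\cK^\vee)$ and $\cH^2(\cK)$ are line bundles on $\Delta$ and
$\Gamma$. As the top cohomology sheaf commutes with restriction, we obtain the
first two isomorphisms of (iii). Finally
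$\gamma^*\cD\cong K_M\otimes\kappa^{n}\otimes\kappa^{-1}$, and $K_M$ is
trivial.
\end{proof}

\begin{propn}\label{triangle}
For every $N\ge0$ there is an exact triangle
\begin{equation}\label{main}
\gamma_*\kappa^{-N}[2N-n+1]\,\lra\,\cT_N\,\lra\,
\cD^{-1}\otimes S^{n-1-N}\cK\,[n].
\end{equation}
Moreover $\cT_0\cong\cI_\Delta[1]$ and, for $1\le N\le n-2$, the object
$\cT_N[-N-1]$ is the reflexive hull of
$\cD^{-1}\otimes\bigwedge^{n-1-N}\cV$.
\end{propn}

\begin{proof}
We begin with some local algebra. Let $\Lambda^n\to\cdots\to\Lambda^0$ be the
Koszul complex on $n$ local generators of the ideal $\cI$ of $\Delta$ or of
$\Gamma$. It is a resolution of $\cO/\cI$. For $1\le j\le n$ let $Z_j$ be the
image of $\Lambda^j\to\Lambda^{j-1}$. Then $Z_1=\cI$ and $Z_n\cong\cO$. For
$j\ge2$ the sheaf $Z_j$ is the kernel of a map of free sheaves, so it is
reflexive. Let $\Lambda^{\le m}$ denote the subcomplex
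$\Lambda^m\to\cdots\to\Lambda^0$, placed in degrees $-m,\dots,0$. For
$0\le m\le n-1$ we have
\begin{equation}\label{koszul}
\Cone(\Lambda^{\le m}\to\cO/\cI)\,\cong\,Z_{m+1}[m+1],\qquad
(\Lambda^{\le m})^\vee\,\cong\,Z_{n-m}[-m],
\end{equation}
the second by the self-duality of the Koszul complex. For $m\ge n$,
$\Lambda^{\le m}$ is the whole Koszul complex. Lemma \ref{local}(ii) gives
\begin{equation}\label{sym}
S^m\cK^\vee\cong\Lambda^{\le m}\ \hbox{ near }\Delta,\qquad
S^m\cK\cong\Lambda^{\le m}[-2m]\ \hbox{ near }\Gamma.
\end{equation}

The complex $S^N\cK^\vee$ lies in degrees $\le0$, and its cohomology in degree
$0$ is $\cO_\Delta$ for $N\ge1$ and $\cO_{M\times M}$ for $N=0$. Hence
$\Hom(S^N\cK^\vee,\cO_\Delta)=\C$. The counit is nonzero because $R_N\ne0$. So,
up to a unit, it is given near $\Delta$ by the augmentation
$\Lambda^{\le N}\to\cO/\cI$. In particular $\cT_0\cong\cI_\Delta[1]$.

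Suppose first that $N\ge n$. Then $S^N\cK$ vanishes on $U$, and the counit is
an isomorphism near $\Delta$. Away from $\Delta$ we have
$S^N\cK\cong\gamma_*\kappa^N[-2N]$ by \eqref{sym} and Lemma \ref{local}(iii).
The normal bundle of $\Gamma$ has trivial determinant, so the dual of this
object is $\gamma_*\kappa^{-N}[2N-n]$. Thus
$\cT_N\cong\gamma_*\kappa^{-N}[2N-n+1]$, which is \eqref{main}.

Now suppose that $0\le N\le n-1$, and put $m=n-1-N$. By \eqref{koszul} and
\eqref{sym}, $\cT_N\cong\cQ[N+1]$ for a sheaf $\cQ$ which is isomorphic to
$$
\textstyle\bigwedge^N\cV^\vee\ \hbox{ on }U,\qquad
Z_{N+1}\ \hbox{ near }\Delta,\qquad Z_{n-N}\ \hbox{ near }\Gamma.
$$
Consider next the morphism $S^m\cK\to\gamma_*\kappa^m[-2m]$ given by the
projection onto the top cohomology sheaf if $m\ge1$, and by restriction to
$\Gamma$ if $m=0$. Again by \eqref{koszul} and \eqref{sym}, it fits into an
exact triangle
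\begin{equation}\label{second}
\cQ'[-m]\,\lra\,S^m\cK\,\lra\,\gamma_*\kappa^m[-2m],
\end{equation}
where $\cQ'$ is a sheaf which is isomorphic to
$$
\textstyle\bigwedge^m\cV\ \hbox{ on }U,\qquad
Z_{n-m}=Z_{N+1}\ \hbox{ near }\Delta,\qquad
Z_{m+1}=Z_{n-N}\ \hbox{ near }\Gamma.
$$

We claim that $\cQ\cong\cD^{-1}\otimes\cQ'$. On $U$ there is such an
isomorphism, since $\cV$ has rank $N+m$ and determinant $\cD$ there. The
complement of $U$ has codimension $n\ge2$, so it extends to an isomorphism of
reflexive hulls. If $1\le N\le n-2$, both sheaves are reflexive, and we obtain
the claim together with the last assertion of the proposition. If $N=0$, both
sheaves are locally isomorphic to $\cI_\Delta$, so each is $\cI_\Delta$ times
its reflexive hull and the claim follows again. The case $N=n-1$ is the same,
with $\cI_\Gamma$ in place of $\cI_\Delta$.

It remains to tensor \eqref{second} with $\cD^{-1}[n]$. By Lemma
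\ref{local}(iii) the third term becomes $\gamma_*\kappa^{-N}[2N-n+2]$, and
rotating the triangle gives \eqref{main}.
\end{proof}

\section{A Vanishing Theorem}

We next show that the third term of \eqref{main} annihilates the image of
$\Phi_N$. For $N=0$ this comes from the Calabi--Yau condition, and the case
$N=0$ turns out to imply all the others.

For $t\in M$, let $\cK_t\cong\Phi(E_t^\vee)$ be the restriction of $\cK$ to
$M\times\{t\}$. Since $H^1(M,\cO_M)=0$, the isomorphism class of the line
bundle
$$\lambda\,:=\,\cD|_{M\times\{t\}}$$
does not depend on $t$.

\begin{propn}\label{zero}
$H^*(M,\,\lambda^{-1}\otimes S^{n-1}\cK_t)=0$ for every $t\in M$.
\end{propn}

\begin{proof}
Both $\Delta$ and $\Gamma$ are transverse to $M\times\{t\}$. Restricting
\eqref{main} with $N=0$, we therefore get an exact triangle
\begin{equation}\label{point}
\cO_{\iota t}[-n]\,\stackrel{e}{\lra}\,\cI_t\,\lra\,
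\lambda^{-1}\otimes S^{n-1}\cK_t\,[n-1].
\end{equation}
The fibre of $S^{n-1}\cK_t$ at $\iota t$ is $S^{n-1}(\C^n[-1]\oplus\C[-2])$,
which has total dimension $\sum_{i<n}\binom ni=2^n-1$. If $e$ were zero,
\eqref{point} would show that this dimension is $2^n+1$. So $e\ne0$.

Since $\iota t\ne t$, the inclusion of $\cI_t$ in $\cO_M\cong K_M$ identifies
$e$ with a nonzero element of $\Ext^n(\cO_{\iota t},K_M)$. By Serre duality
this element induces an isomorphism $H^0(\cO_{\iota t})\to H^n(K_M)$. On the
other hand, (A3) implies that the only nonzero cohomology group of $\cI_t$ is
$H^n(\cI_t)\cong H^n(K_M)$. So $e$ induces an isomorphism on all cohomology
groups, and the result follows from \eqref{point}.
\end{proof}

\begin{thm}\label{vanishing}
$p_{X^{n-1}*}(\cE_{n-1}\otimes p_M^*\lambda^{-1})=0$.
\end{thm}

\begin{proof}
Let $I:D(M)\to D(X^{[n-1]})$ be the functor
$G\mapsto p_{X^{n-1}*}(\cE_{n-1}\otimes p_M^*G)$, and let $J$ be its right
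adjoint. We have $I(\cO_t)\cong E_t^{\boxtimes(n-1)}$. The K\"unneth formula
and Proposition \ref{zero} give
\begin{eqnarray*}
\Hom^*(\cO_t,\,JI(\lambda^{-1}))&\cong&
H^*\bigl(X^{n-1}\times M,\,\cE_{n-1}\otimes
((E_t^\vee)^{\boxtimes(n-1)}\boxtimes\lambda^{-1})\bigr)^{{\mathfrak S}_{n-1}}\\
&\cong&H^*(M,\,\lambda^{-1}\otimes S^{n-1}\cK_t)\ =\ 0
\end{eqnarray*}
for all $t$. Hence $JI(\lambda^{-1})=0$. It follows that
$$\Hom(I(\lambda^{-1}),I(\lambda^{-1}))\,\cong\,
\Hom(\lambda^{-1},JI(\lambda^{-1}))\,=\,0,$$
and so $I(\lambda^{-1})=0$.
\end{proof}

\begin{coro}\label{onimage}
For every $N\ge0$, the natural transformation
$$b:\sigma_N[2N-n+1]\lra T_N$$
defined by \eqref{main} is an isomorphism on every object $\Phi_N(A)$.
\end{coro}

\begin{proof}
We may suppose that $m:=n-1-N\ge0$. By \eqref{main}, the fibre at $t$ of the
cone of $b$ on $\Phi_N(A)$ is a shift of
$$H^*(M,\,\lambda^{-1}\otimes S^m\cK_t\otimes\Phi_N(A)).$$
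By the K\"unneth and projection formulae, this is the
$({\mathfrak S}_m\times{\mathfrak S}_N)$-invariant part of
$$
H^*\bigl(X^m\times X^N,\,((E_t^\vee)^{\boxtimes m}\boxtimes A)\otimes
p_{X^{n-1}*}(\cE_{n-1}\otimes p_M^*\lambda^{-1})\bigr),
$$
which is zero by Theorem \ref{vanishing}.
\end{proof}

\section{The Spherical Twists}

We can now compare $T_N$ with an equivalence on the image of $\Phi_N$, and with
another equivalence on its orthogonal. This allows a spanning class argument of
the kind used for spherical twists in \cite[Chapter 8]{hu} and \cite{ad}.

\begin{propn}\label{equivalence}
$T_N$ is an autoequivalence of $D(M)$ for every $N\ge0$.
\end{propn}

\begin{proof}
Let $\Omega_1$ be the class of objects isomorphic to some $\Phi_N(A)$, and
$\Omega_2$ the class of objects $G$ with $R_N(G)=0$. Both are closed under
shifts. By adjunction, $\Omega_2$ is the right orthogonal of $\Omega_1$. As
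$K_M$ is trivial, it is also the left orthogonal. An object orthogonal to
$\Omega_1\cup\Omega_2$ on either side thus lies in $\Omega_2$ and is orthogonal
to itself. So $\Omega_1\cup\Omega_2$ is a spanning class.

On $\Omega_1$ the transformation $b$ is an isomorphism by Corollary
\ref{onimage}. Since $b$ is natural and $\sigma_N$ is an equivalence, $T_N$ is
bijective on morphisms between objects of $\Omega_1$. By \eqref{sigma} it also
maps $\Omega_1$ into itself. On $\Omega_2$ the transformation $\Id\to T_N$
given by \eqref{twistkernel} is an isomorphism. So $T_N$ is bijective on
morphisms between objects of $\Omega_2$, and maps $\Omega_2$ into itself.
Between an object of $\Omega_1$ and an object of $\Omega_2$ there are no
nonzero morphisms in either direction, before or after applying $T_N$.

It follows that $T_N$ is fully faithful \cite[Proposition 1.49]{hu}. A fully
faithful Fourier--Mukai endofunctor of a nonsingular projective variety with
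trivial canonical bundle is an equivalence \cite[Corollary 7.8]{hu}.
\end{proof}

For the cotwist we use the criterion of Rouquier and Anno, in the form proved
by Addington \cite[\S2]{ad}. {\em Let $F$ be a Fourier--Mukai functor between
nonsingular projective varieties, with left adjoint $F^L$ and right adjoint
$F^R$, and put $C:=\Cone(\Id\to F^RF)$. If $C$ is an equivalence and there is
an isomorphism $F^R\cong CF^L$, then $\Cone(FF^R\to\Id)$ is an equivalence.}

\begin{thm}\label{spherical}
The functor $\Phi_N$ is spherical for every $N\ge0$. Moreover, for
$1\le j\le n-2$, the reflexive hull of $\bigwedge^j\cV$ is the kernel of an
autoequivalence of $D(M)$.
\end{thm}

\begin{proof}
We apply the criterion to $F=R_N$. Here $F^L=\Phi_N$, and conjugating by the
Serre functors gives $F^R\cong\Phi_N(\omega_N\otimes-)[n-2N]$. The functor $C$
is right adjoint to $\Cone(F^LF\to\Id)[-1]=T_N[-1]$. By Proposition
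\ref{equivalence} it is the equivalence $T_N^{-1}[1]$. Corollary \ref{onimage}
and \eqref{sigma} give
$$
T_NF^R\,\cong\,\sigma_N\Phi_N(\omega_N\otimes-)[1]\,\cong\,\Phi_N[1],
$$
that is, $F^R\cong CF^L$. So $\Cone(FF^R\to\Id)$ is an equivalence. Its left
adjoint is $C_N$, which is therefore an equivalence too. Hence $\Phi_N$ is
spherical.

By Proposition \ref{triangle}, the reflexive hull of $\bigwedge^j\cV$ is a
shift of $\cD\otimes\cT_{n-1-j}$. By the seesaw principle, $\cD$ is the
external product of $\lambda$ and another line bundle on $M$. The second
assertion now follows from Proposition \ref{equivalence}.
\end{proof}

\begin{rem}
\begin{em}
For $1\le N\le n-2$, the functor $T_N$ takes the structure sheaf of a point to
a complex of rank $\pm\binom{n-1}{N}$. So it is not a composite of shifts,
automorphisms of $M$ and tensor products with line bundles.
\end{em}
\end{rem}

\section{An Inversion Formula}

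From now on $N=1$, and we drop the subscript from $R_1$, $L_1$, $T_1$ and
$\sigma_1$. Corollary \ref{onimage} determines $\Phi R\Phi$. To recover $R\Phi$
from it we need to know that $\Phi$ annihilates no nonzero object, and we show
first that this can be tested numerically.

\begin{propn}\label{conservative}
Suppose that {\rm(B)} holds. If $A\in D(X)$ and $\Phi(A)=0$, then $A=0$.
\end{propn}

\begin{proof}
Normalise reduced Hilbert polynomials to be monic. Write $q\succ q'$ if
$\deg q<\deg q'$, or if the degrees are equal and $q(k)>q'(k)$ for $k\gg0$. The
torsion filtration of a coherent sheaf, refined by the Harder--Narasimhan
filtrations of its pure quotients, has semistable factors with strictly
decreasing reduced Hilbert polynomials. There is no nonzero map from a
semistable sheaf to a semistable sheaf with a smaller polynomial.

Let $p$ be the reduced Hilbert polynomial of the sheaves $E_s$. Let
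${\mathbf T}$ be the class of sheaves all of whose factors have polynomial
$\succ p$, and ${\mathbf F}$ the class of those all of whose factors have
polynomial $\preceq p$. This is a torsion pair, so by \cite{hrs}
$$
\cA\,:=\,\{B\in D(X)\,:\,\cH^0(B)\in{\mathbf F},\ \cH^1(B)\in{\mathbf T},\
\cH^i(B)=0\hbox{ for }i\ne0,1\}
$$
is the heart of a bounded t-structure. It contains every $E_s$.

For $B\in\cA$, Serre duality gives
$\Ext^i(B,E_s)\cong\Ext^{2-i}(E_{\iota s},B)^*$. This group therefore vanishes
unless $0\le i\le2$, and
$$\Ext^2(B,E_s)\,\cong\,\Hom(E_{\iota s},\cH^0(B))^*.$$
If the last group is nonzero, then the first factor of $\cH^0(B)$ has
polynomial $p$ and has $E_{\iota s}$ as a Jordan--H\"older factor. Hence
$\Ext^2(B,E_s)=0$ for all but finitely many $s$.

Now suppose that $\Phi(A)=0$, so that $\Ext^*(A^\vee,E_s)=0$ for all $s$. Let
$B^j$ be the cohomology objects of $A^\vee$ with respect to $\cA$. For $s$
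outside a finite set, the spectral sequence
$$E_2^{i,j}=\Ext^i(B^{-j},E_s)\ \Longrightarrow\ \Ext^{i+j}(A^\vee,E_s)=0$$
is concentrated in the columns $i=0,1$. It degenerates, and so all its terms
vanish. Thus each $\Phi((B^j)^\vee)$ has finite support. Its rank and first
Chern class are then zero, and (B) shows that $B^j$ is numerically trivial.

It follows that $\cH^0(B^j)$ and $\cH^1(B^j)$ have the same Hilbert polynomial
$P$. Since $\cH^1(B^j)\in{\mathbf T}$, we have $\deg P\le\deg p$. Let $a$ be
the coefficient of $k^{\deg p}$ in $P(k)$. As $\cH^0(B^j)\in{\mathbf F}$, we
have $P(k)\le a\,p(k)$ for $k\gg0$. If $\cH^1(B^j)$ were nonzero, we would also
have $P(k)>a\,p(k)$ for $k\gg0$. So $P=0$. Hence every $B^j$ is zero, and
$A=0$.
\end{proof}

Let $d:X\to X\times X$ be the diagonal embedding. For a line bundle $\ell$ on
$X$, the Hochschild--Kostant--Rosenberg isomorphism \cite{sw} reads
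$$
\Ext^i(d_*\cO_X,d_*\ell)\,\cong\,\bigoplus_{j+q=i}
H^q(X,\,{\textstyle\bigwedge^j}TX\otimes\ell).
$$
On an Enriques surface the nonzero Hodge numbers are $h^{0,0}=h^{2,2}=1$ and
$h^{1,1}=10$, and the only nonzero cohomology group of $TX$ is
$H^1(X,TX)\cong\C^{10}$. Therefore
\begin{equation}\label{hkr}
\begin{array}{l}
\Ext^*(d_*\cO_X,d_*\cO_X)\,\cong\,\C\oplus\C^{10}[-2]\oplus\C[-4],\\[2pt]
\Ext^*(d_*\cO_X,d_*K_X)\,\cong\,\Ext^*(d_*K_X,d_*\cO_X)\,\cong\,\C^{12}[-2].
\end{array}
\end{equation}

\begin{thm}\label{inversion}
Suppose that {\rm(B)} holds. Then the kernel $\cR$ of $R\Phi$ is isomorphic to
$d_*\cO_X\oplus d_*K_X[2-n]$, so that
$$R\Phi\,\cong\,\Id\,\oplus\,(K_X\otimes-)[2-n].$$
In particular, for any coherent sheaf $A$ on $X$,
$$A\,\cong\,\cH^2\bigl(p_{X*}(p_M^*\Phi(A)\otimes\cE^\vee\otimes
p_X^*K_X)\bigr).$$
\end{thm}

\begin{proof}
Let $\eta:d_*\cO_X\to\cR$ be the unit. By \eqref{adjoints} we have
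$R\cong K_X\otimes L[2-n]$, so the counit $L\Phi\to\Id$ gives a morphism
$\tau:\cR\to d_*K_X[2-n]$. The composite $\tau\eta$ is an extension of negative
degree between sheaves, and so is zero. Hence $\tau$ factors through a morphism
$$\bar\tau:\Cone(\eta)\lra d_*K_X[2-n].$$
We show that $\bar\tau$ is an isomorphism. Let $C'$ be the functor with kernel
$\Cone(\eta)$, take $A\in D(X)$, and consider
\begin{equation}\label{epi}
\Phi(K_X\otimes\bar\tau_A)\,:\,\Phi(K_X\otimes C'A)\,\lra\,\Phi(A)[2-n].
\end{equation}
The map $\Phi L\Phi(A)\to\Phi(A)$ induced by the counit is a split epimorphism,
and therefore so is \eqref{epi}.

Similarly $\Phi(\eta_A)$ is a section of the counit $\Phi R\Phi(A)\to\Phi(A)$.
Together with Corollary \ref{onimage}, this gives
$$\Phi(C'A)\,\cong\,T\Phi(A)[-1]\,\cong\,\sigma\Phi(A)[2-n].$$
Applying $\sigma$ and using \eqref{sigma}, we see that the two sides of
\eqref{epi} are isomorphic objects. Their endomorphism spaces are finite
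dimensional, so a split epimorphism between them is an isomorphism. By
Proposition \ref{conservative}, $\bar\tau_A$ is an isomorphism. Taking for $A$
the structure sheaves of points, we conclude that $\bar\tau$ is an isomorphism.

We now have an exact triangle
$$d_*\cO_X\,\stackrel{\eta}{\lra}\,\cR\,\lra\,d_*K_X[2-n].$$
Its connecting morphism lies in $\Ext^{n-1}(d_*K_X,d_*\cO_X)$, which is zero by
\eqref{hkr} since $n\ge5$. So the triangle splits. The last formula follows
from \eqref{adjoints} on taking $\cH^0$ of $R\Phi(A)$.
\end{proof}

\begin{coro}\label{ext}
Suppose that {\rm(B)} holds and that $A$, $A'$ are coherent sheaves on $X$.
Then
$$
\Ext^i(\Phi(A),\Phi(A'))\,\cong\,
\Ext^i(A,A')\oplus\Ext^{i+2-n}(A,A'\otimes K_X)
$$
for all $i$, and the second summand is zero for $i\le2$.
\end{coro}

\begin{proof}
This is Theorem \ref{inversion} combined with adjunction.
\end{proof}

\section{Deformations of the Moduli Space}

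We now use the inversion formula to compute the cohomology of $TM$. The passage
through the self-extensions of $\cE$ is the method of \cite{nr}; it was applied
to Hilbert schemes, in terms of Hochschild cohomology, in \cite{bfr}.

\begin{thm}\label{tangent}
Suppose that {\rm(B)} holds. Then
$$
\dim H^q(M,TM)\,=\,\left\{\begin{array}{ll}
10&\hbox{if }q=1,\\ 1&\hbox{if }q=3,\\ 11&\hbox{if }q=n-1,\\
0&\hbox{otherwise.}\end{array}\right.
$$
Equivalently, the only nonzero Hodge numbers $h^{1,q}(M)$ are $h^{1,1}=11$,
$h^{1,n-3}=1$ and $h^{1,n-1}=10$.
\end{thm}

\begin{proof}
The functor $\Id_X\times\Phi:D(X\times X)\to D(X\times M)$ takes $d_*\cO_X$ to
$\cE$, and its right adjoint takes $\cE$ to $\cR$. By Theorem \ref{inversion}
and \eqref{hkr},
\begin{equation}\label{selfext}
\Ext^*(\cE,\cE)\,\cong\,\Ext^*(d_*\cO_X,\cR)\,\cong\,
\C\oplus\C^{10}[-2]\oplus\C[-4]\oplus\C^{12}[-n].
\end{equation}
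On the other hand $\Ext^*(\cE,\cE)\cong H^*(M,\delta^*\cK)$, so there is a long
exact sequence
$$
\cdots\to H^i(M,\cO_M)\to\Ext^i(\cE,\cE)\to H^{i-1}(M,TM)\to
H^{i+1}(M,\cO_M)\to\cdots.
$$
For $k\gg0$, $W:=\Phi(\cO_X(kH))$ is a vector bundle of positive rank. The
composite
$$
H^i(M,\cO_M)\lra\Ext^i(\cE,\cE)\lra\Ext^i(W,W)
\stackrel{\rm tr}{\lra}H^i(M,\cO_M)
$$
is multiplication by this rank, so the first map is injective for all $i$.
Hence
$$\dim H^q(M,TM)\,=\,\dim\Ext^{q+1}(\cE,\cE)-\dim H^{q+1}(M,\cO_M).$$
The first assertion follows from \eqref{selfext} and (A3), and the second by
Serre duality.
\end{proof}

It remains to identify the ten infinitesimal deformations. Deformations of $X$
are unobstructed, and every line bundle extends to them because
$H^2(X,\cO_X)=0$. So there is a polarised family ${\mathcal X}\to S$ over a
nonsingular pointed variety $(S,0)$ of dimension $10$ whose germ at $0$ is the
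Kuranishi family of $X$. The relative moduli scheme of semistable sheaves is
projective over $S$ \cite[Theorem 4.3.7]{hl}. It is smooth over $S$ along $M$,
since $\Ext^2(E_s,E_s)=0$. After replacing $S$ by an \'etale neighbourhood of
$0$, we obtain a connected component
\begin{equation}\label{family}
{\mathcal M}\lra S
\end{equation}
which is smooth and projective, with fibre $M$ over $0$. This family defines a
map from the Kuranishi space of $X$ to that of $M$.

\begin{thm}\label{kuranishi}
Suppose that {\rm(B)} holds. Then the natural map from the Kuranishi space of
$X$ to that of $M$ is an isomorphism. In particular, every small deformation of
$M$ is a moduli space of stable sheaves on an Enriques surface.
\end{thm}

\begin{proof}
The source is nonsingular of dimension $10$, and by Theorem \ref{tangent} the
Zariski tangent space of the target has dimension $10$. So it is enough to
prove that the differential $H^1(X,TX)\to H^1(M,TM)$ is injective.

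Let $X_\epsilon$ be a deformation of $X$ over the dual numbers $\C[\epsilon]$,
and let $M_\epsilon$ be the induced deformation of $M$. The obstruction to
extending $\cE$ to a universal sheaf over $M_\epsilon$ lies in
$H^2(M,\cO_M)=0$. Suppose that $M_\epsilon$ is trivial. We then have a sheaf
$\cE_\epsilon$ on $X_\epsilon\times M$ and an exact sequence
$$0\lra\cE\lra\cE_\epsilon\lra\cE\lra0,$$
in which the composite $\cE_\epsilon\to\cE\to\cE_\epsilon$ is multiplication by
$\epsilon$. Applying $\Id_{X_\epsilon}\times R$, we get an exact triangle
$\cR\to\cR_\epsilon\to\cR$ on $X_\epsilon\times X$ with the same property. By
Theorem \ref{inversion}, $\cH^{-1}(\cR)=\cH^1(\cR)=0$. So
${\mathcal G}:=\cH^0(\cR_\epsilon)$ fits into an exact sequence
$$0\lra d_*\cO_X\lra{\mathcal G}\lra d_*\cO_X\lra0,$$
and $\epsilon$ maps the quotient isomorphically onto the subsheaf.

The sheaf ${\mathcal G}$ is supported on the diagonal. We may regard it as a
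sheaf on the topological space $X$ with commuting actions of $\cO_{X_\epsilon}$
and $\cO_X$, coming from the two factors. The exact sequence shows that it is
locally free of rank one over $\cO_X[\epsilon]$. The action of
$\cO_{X_\epsilon}$ is therefore given by a homomorphism of
$\C[\epsilon]$-algebras $\cO_{X_\epsilon}\to\cO_X[\epsilon]$ which is the
identity modulo $\epsilon$. Thus $X_\epsilon$ is trivial, as required.
\end{proof}

\section{The Spaces $M_H(v,L)$}

In this last section we check our hypotheses. Let $\pi:\widetilde X\to X$ be
the K3 cover. Fix a Mukai vector $v$ of even rank such that $\pi^*v$ is
primitive and $v^2=-\chi(v,v)\ge2$, and a polarisation $H$ lying on no wall for
$v$. Let $M_H(v,L)$ be the moduli space of semistable sheaves with Mukai vector
$v$ and determinant $L$, and suppose that it is nonempty. All its sheaves are
stable. We use the following known results for a very general $X$.
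\begin{itemize}
\item[(a)] No sheaf of $M_H(v,L)$ is fixed by $\otimes K_X$. The space
$M_H(v,L)$ is irreducible of dimension $v^2+1$, has trivial canonical bundle,
and has $h^{i,0}=0$ for $0<i<v^2+1$. This is proved in \cite{sa} for sheaves
supported on curves of primitive class, and the general case is reduced to that
one in \cite{yo, be, ny}. See also the summary in \cite{ob}.
\item[(b)] If $v^2\ge4$, the Donaldson--Mukai map identifies
$v^\perp\otimes{\mathbb Q}$ with
${\rm Pic}(M_H(v,L))\otimes{\mathbb Q}$ \cite{ny}; see also \cite{yo}.
\end{itemize}

\begin{propn}\label{examples}
Let $X$ be any Enriques surface, let $v$ and $H$ be as above, and let $M$ be a
connected component of $M_H(v,L)$ in which no sheaf is fixed by $\otimes K_X$.
Then $M$ satisfies {\rm(A1)--(A3)}. If $v^2\ge4$, it also satisfies {\rm(B)}.
\end{propn}

\begin{proof}
We have $\Ext^2(E,E)=0$ for every sheaf $E$ of $M$, so we can form the family
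\eqref{family}. The Euler form of an Enriques surface is unimodular and $v$ is
primitive, so this family carries a universal sheaf
\cite[Theorem 4.6.5]{hl}. In particular (A1) holds.

Every wall for $v$ on a very general fibre of ${\mathcal X}\to S$ specialises
to a wall on $X$. So (a) and (b) apply to the very general fibre of
\eqref{family}. Since the rank is even, tensoring with the canonical bundle
preserves determinants, and by irreducibility it preserves this fibre. It
therefore preserves the connected component ${\mathcal M}$, which gives (A2).

The Hodge numbers, the rational first Chern class and the map $\theta$ are
locally constant in the family. Thus $K_M$ is numerically trivial and has a
nonzero section, so it is trivial. The rest of (A3), and (B) when $v^2\ge4$,
follow in the same way from (a) and (b).
\end{proof}

\begin{rem}
\begin{em}
In rank $0$ the injectivity of $\theta$ can often be seen directly. Let $M$
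parametrise sheaves supported on the curves of a linear system $|C|$ with
$C^2>0$. Suppose that $|C|$ contains a pencil of integral curves with a
nonsingular member, and let $M'\subset M$ be the inverse image of this pencil.
Let $w\in v^\perp$ satisfy $\theta(w)=0$. On the Jacobian of a nonsingular
member, $\theta(w)$ is $-{\rm rk}(w)$ times the class of the theta divisor. So
$w$ has rank $0$, and $D:=c_1(w)$ satisfies $D\cdot C=0$. Tensoring with
$\cO_X(D)$ is then an automorphism of $M'$, and it pulls $\theta(w)$ back to
$\theta(w)+D^2\,\theta([\cO_x])$. The class $\theta([\cO_x])$ is the pullback
of the hyperplane class of $|C|$, which is nonzero on $M'$. Hence $D^2=0$, and
$D$ is numerically trivial by the Hodge index theorem. So $w$ is a multiple of
$[\cO_x]$, and therefore $w=0$.
\end{em}
\end{rem}

\begin{rem}
\begin{em}
Sacc\`a's threefolds have $b_2=10$ \cite{sa}, while $v^\perp$ has rank $11$. So
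$\theta$ is not injective for them. Theorem \ref{spherical} applies to these
threefolds, but the argument of section 5 does not.
\end{em}
\end{rem}

\begin{thebibliography}{99}

\bibitem{ad} N. Addington, {\em New derived symmetries of some hyperk\"ahler
varieties}, Algebr. Geom. {\bf 3} (2016), 223--260.

\bibitem{adm} N. Addington, W. Donovan and C. Meachan, {\em Moduli spaces of
torsion sheaves on K3 surfaces and derived equivalences}, J. London Math. Soc.
{\bf 93} (2016), 846--865.

\bibitem{al} R. Anno and T. Logvinenko, {\em Spherical DG-functors}, J. Eur.
Math. Soc. {\bf 19} (2017), 2577--2656.

\bibitem{be} T. Beckmann, {\em Birational geometry of moduli spaces of stable
objects on Enriques surfaces}, Selecta Math. {\bf 26} (2020); arXiv:1810.02165.

\bibitem{bfr} P. Belmans, L. Fu and T. Raedschelders, {\em Hilbert squares:
derived categories and deformations}, Selecta Math. {\bf 25} (2019).

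\bibitem{bkr} T. Bridgeland, A. King and M. Reid, {\em The McKay correspondence
as an equivalence of derived categories}, J. Amer. Math. Soc. {\bf 14} (2001),
535--554.

\bibitem{cw} A. C\u{a}ld\u{a}raru and S. Willerton, {\em The Mukai pairing, I:
a categorical approach}, New York J. Math. {\bf 16} (2010), 61--98.

\bibitem{fk} A. Fonarev and A. Kuznetsov, {\em Derived categories of curves as
components of Fano manifolds}, J. London Math. Soc. {\bf 97} (2018), 24--46.

\bibitem{ha} M. Haiman, {\em Hilbert schemes, polygraphs and the Macdonald
positivity conjecture}, J. Amer. Math. Soc. {\bf 14} (2001), 941--1006.

\bibitem{hrs} D. Happel, I. Reiten and S. O. Smal\o, {\em Tilting in abelian
categories and quasitilted algebras}, Mem. Amer. Math. Soc. {\bf 120} (1996),
no. 575.

\bibitem{hu} D. Huybrechts, {\em Fourier--Mukai transforms in algebraic
geometry}, Oxford University Press, 2006.

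\bibitem{hl} D. Huybrechts and M. Lehn, {\em The geometry of moduli spaces of
sheaves}, 2nd edition, Cambridge University Press, 2010.

\bibitem{kr} A. Krug, {\em Embeddings of derived categories of moduli spaces
into symmetric powers}, arXiv:2610.10708.

\bibitem{ks} A. Krug and P. Sosna, {\em On the derived category of the Hilbert
scheme of points on an Enriques surface}, Selecta Math. {\bf 21} (2015),
1339--1360.

\bibitem{lm} K.-S. Lee and H.-B. Moon, {\em Derived category and ACM bundles of
moduli space of vector bundles on a curve}, arXiv:2201.10033.

\bibitem{ma} E. Markman, {\em Generators of the cohomology ring of moduli
spaces of sheaves on symplectic surfaces}, J. Reine Angew. Math. {\bf 544}
(2002), 61--82.

\bibitem{mm} E. Markman and S. Mehrotra, {\em Integral transforms and
deformations of K3 surfaces}, arXiv:1507.03108.

\bibitem{na} M. S. Narasimhan, {\em Derived categories of moduli spaces of
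vector bundles on curves}, J. Geom. Phys. {\bf 122} (2017), 53--58.

\bibitem{nr} M. S. Narasimhan and S. Ramanan, {\em Deformations of the moduli
space of vector bundles over an algebraic curve}, Ann. of Math. {\bf 101}
(1975), 391--417.

\bibitem{ny} H. Nuer and K. Yoshioka, {\em MMP via wall-crossing for moduli
spaces of stable sheaves on an Enriques surface}, Adv. Math. {\bf 372} (2020).

\bibitem{ob} G. Oberdieck, {\em Towards refined curve counting on the Enriques
surface I: K-theoretic refinements}, arXiv:2407.21318.

\bibitem{re} F. Reede, {\em The Fourier--Mukai transform of a universal family
of stable vector bundles}, arXiv:2009.04907.

\bibitem{sa} G. Sacc\`a, {\em Relative compactified Jacobians of linear systems
on Enriques surfaces}, Trans. Amer. Math. Soc. {\bf 371} (2019);
arXiv:1210.7519.

\bibitem{st} P. Seidel and R. Thomas, {\em Braid group actions on derived
categories of coherent sheaves}, Duke Math. J. {\bf 108} (2001), 37--108.

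\bibitem{sw} R. G. Swan, {\em Hochschild cohomology of quasiprojective
schemes}, J. Pure Appl. Algebra {\bf 110} (1996), 57--80.

\bibitem{yo} K. Yoshioka, {\em Moduli spaces of stable sheaves on Enriques
surfaces}, Kyoto J. Math. {\bf 58} (2018); arXiv:1602.06914.

\end{thebibliography}

\end{document}
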